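\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{cite}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\jap}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\usepackage[colorlinks=true]{hyperref}

\begin{document}

\title[A short proof of enhanced existence time in fKdV]{A short proof of the enhanced existence time for the fractional Korteweg--de~Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q53, 35B45, 76B15}
\keywords{Cubic lifespan, fKdV, modified energy}

\begin{abstract}
Ehrnstr\"om and Wang proved that solutions of \(u_t+uu_x-|D|^\alpha u_x=0\), \(0<|\alpha|<1\), with data of small size \(\varepsilon\) in \(H^N(\R)\), \(N\geq3\), persist for a time of order \(\varepsilon^{-2}\). We give a short proof of this theorem. The symbol of the modified energy is a quotient of two monotone homogeneous functions, and this fact replaces the commutator estimates of the earlier proofs. The argument works in \(H^s(\R)\) for every real \(s>\frac32\), and includes \(\alpha=\pm1\).
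\end{abstract}
\maketitle

\section{Introduction}
This note concerns small real-valued solutions of the fractional Korteweg--de~Vries (fKdV) equation
\begin{equation}\label{eq:fKdV}
\partial_tu+u\partial_xu-|D|^\alpha\partial_xu=0
\end{equation}
on the line. The operator \(|D|^\alpha\) is the Fourier multiplier with symbol \(|\xi|^\alpha\), and the Fourier transform is normalised as
\[
\hat f(\xi)=\frac1{2\pi}\int_\R f(x)\exp(-\I\xi x)\,\diff x,
\]
so that \(\widehat{fg}=\hat f*\hat g\).

\subsection{The fKdV family}
The values \(\alpha=2,1,0,-1\) give the KdV, Benjamin--Ono, inviscid Burgers and Burgers--Hilbert equations. Varying \(\alpha\) tests how much dispersion is needed to counteract a fixed nonlinearity \cite{LPS}. Solutions with regular data are global when \(\frac23<\alpha\leq1\) \cite{MPV}, while singularities can form in finite time when \(-1\leq\alpha<0\) \cite{CCG}.

\subsection{Long-time existence}
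The classical energy method does not see the dispersion, and gives data of size \(\varepsilon\) a lifespan of order \(\varepsilon^{-1}\). For \(\alpha=-1\), Hunter and Ifrim \cite{HI} improved this to \(\varepsilon^{-2}\), and Hunter, Ifrim, Tataru and Wong \cite{HITW} then found a shorter proof, in which the normal form of Shatah \cite{Shatah} is used to correct the energy rather than the unknown. Answering a question from \cite{LPS}, Ehrnstr\"om and Wang \cite{EW19} reached the same time scale for \(0<|\alpha|<1\). In \cite{EW22} they simplified their argument and carried it over to equations of Whitham type.

The main difficulty in \cite{EW19,EW22} is that the time derivative of the modified energy appears to lose derivatives. Both papers recover them by expanding with the Leibniz rule, splitting frequency space into several regions, changing variables, and Taylor expanding a commutator to second order. Our purpose is to show that these steps can be replaced by one elementary inequality.

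\subsection{Related works}
The energy used below is not new. For integer \(s\) it is, after symmetrisation, the top-order energy of \cite{HITW,EW19} plus the squared \(L^2\)-norm. Writing the correction and its time derivative as fully symmetric multilinear forms, and bounding their symbols pointwise, is the method of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}; our symbols \(m\) and \(M\) correspond to their \(\sigma_3\) and \(M_4\). Their bound on \(M_4\) rests on algebraic identities special to KdV. For \(0<\alpha<1\), modified energies also enter the low-regularity theory \cite{Jockel,MPV}. Closest to us is the work of Molinet, Pilod and Vento \cite{MPV}, who symmetrise fully and then study the cancellations in different dyadic frequency regions.

What we add is the way the symbols are estimated. The cubic symbol \(m\) is a quotient of monotone homogeneous functions, so its differences are controlled by its size (Proposition~\ref{prop:m}). The quartic symbol \(M\) is a sum of three expressions, to each of which this bound applies (Lemma~\ref{lemma:M}). No symbol is differentiated, and frequencies are only ordered, never separated into high and low. The sign of \(\alpha\) enters once, in a lower bound for the resonance function.

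We set \(\jap\xi=(1+\xi^2)^{1/2}\) and \(\|f\|_{H^s}=\|\jap\cdot^s\hat f\|_{L^2}\), and all functions of \(x\) are real. The notation \(A\lesssim B\) means \(A\leq CB\) with \(C\) depending only on \(\alpha\) and \(s\), and \(A\eqsim B\) means \(A\lesssim B\lesssim A\).

\begin{theorem}\label{thm:main}
Let \(0<|\alpha|\leq1\) and \(s>\frac32\). There is \(\varepsilon_*>0\) with the following property. If \(0<\varepsilon\leq\varepsilon_*\) and \(\|u_0\|_{H^s}\leq\varepsilon\), then for some \(T\gtrsim\varepsilon^{-2}\) equation \eqref{eq:fKdV} has a unique solution
\[
u\in C([0,T];H^s(\R))\cap C^1([0,T];H^{s-2}(\R))
\]
with \(u(0)=u_0\), and \(\|u\|_{C([0,T];H^s(\R))}\lesssim\varepsilon\).
\end{theorem}

The case \(|\alpha|<1\), \(s=N\geq3\) is \cite[Theorem 1.1]{EW19}. The only result that we quote is the classical local existence theorem, which \cite{EW19} also uses; it is stated in Section~\ref{sec:final}. From now on \(\alpha\) and \(s\) are fixed as in Theorem~\ref{thm:main}.

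\subsection{Outline}
{\bf Section~\ref{sec:symbol}} introduces the symbol \(m\) and proves two bounds for it. In {\bf Section~\ref{sec:energy}} we define the modified energy and compare it with the Sobolev norm. {\bf Section~\ref{sec:estimates}} contains the quartic energy estimate, and {\bf Section~\ref{sec:final}} the concluding continuity argument.

\section{The normal-form symbol}\label{sec:symbol}
For \(pq(p+q)\neq0\) and \(\gamma\in\{\alpha,2s\}\), put
\[
\varphi_\gamma(p,q)=(p+q)|p+q|^\gamma-p|p|^\gamma-q|q|^\gamma,
\qquad
m=\frac{\varphi_{2s}}{\varphi_\alpha}.
\]
In terms of the triple \((\xi_1,\xi_2,\xi_3)=(p,q,-p-q)\), the function \(\varphi_\gamma=-\sum_j\xi_j|\xi_j|^\gamma\) is symmetric and odd. Hence \(m\) is symmetric and even in the triple:
\begin{equation}\label{eq:symmetries}
m(p,q)=m(q,p)=m(-p,-q)=m(-p-q,q).
\end{equation}
The two entries of smallest modulus in the triple have the same sign, so these symmetries take every point to one with \(p\geq q>0\).

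For \(p,q>0\) we have \(\varphi_{-1}=-1\) and, when \(\gamma>-1\),
\begin{equation}\label{eq:integral}
\varphi_\gamma(p,q)=\gamma(1+\gamma)\int_0^p\!\!\int_0^q(y+z)^{\gamma-1}\,\diff z\,\diff y.
\end{equation}
Thus, on the positive quadrant, \(\varphi_\gamma\) has a fixed sign, and \emph{\(|\varphi_\gamma|\) is positive, nondecreasing in each variable, and homogeneous of degree \(1+\gamma\)}. In particular, \(m\) is well defined.

\begin{proposition}\label{prop:m}
If \(|p|\geq|q|\), then
\begin{equation}\label{eq:size}
|m(p,q)|\lesssim\jap p^{2s}\jap q.
\end{equation}
If \(p,p',q>0\), then
\begin{equation}\label{eq:difference}
|m(p,q)-m(p',q)|\leq(1+2s)\frac{|p-p'|}{\max\{p,p'\}}\max\big\{|m(p,q)|,|m(p',q)|\big\}.
\end{equation}
\end{proposition}

\begin{proof}
Passing to the two smallest entries of the triple does not increase the right-hand side of \eqref{eq:size}, so let \(p\geq q>0\). Since \(y+z\leq2p\) in \eqref{eq:integral}, we get \(\varphi_{2s}\lesssim p^{2s}q\), and also \(\varphi_\alpha\gtrsim p^\alpha q\) if \(0<\alpha\leq1\). If \(-1\leq\alpha<0\), monotonicity gives \(|\varphi_\alpha(p,q)|\geq|\varphi_\alpha(q,q)|\eqsim q^{1+\alpha}\). So \(|m|\lesssim p^{2s-\alpha}\) in the first case and \(|m|\lesssim p^{2s}q^{|\alpha|}\) in the second, and \eqref{eq:size} follows.

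For \eqref{eq:difference} we may take \(p'=\theta p\) with \(0<\theta\leq1\). By homogeneity and monotonicity,
\[
\theta^{1+\gamma}|\varphi_\gamma(p,q)|=|\varphi_\gamma(\theta p,\theta q)|\leq|\varphi_\gamma(\theta p,q)|\leq|\varphi_\gamma(p,q)|.
\]
Replacing \(p\) by \(p'\) therefore multiplies the numerator and the denominator of \(m\) by factors in \([\theta^{1+2s},1]\). Consequently \(m(p,q)\) and \(m(p',q)\) have the same sign, and the smaller modulus is at least \(\theta^{1+2s}\) times the larger. Since \(1-\theta^{1+2s}\leq(1+2s)(1-\theta)\), this proves \eqref{eq:difference}.
\end{proof}

\section{The modified energy}\label{sec:energy}
Let \(\Gamma_n=\{\xi_1+\dots+\xi_n=0\}\subset\R^n\), with the permutation-invariant measure \(\diff\xi_1\cdots\diff\xi_{n-1}\). For a symbol \(a\) on \(\Gamma_n\) write
\[
\Lambda_n(a;v)=\int_{\Gamma_n}a(\xi_1,\dots,\xi_n)\,\hat v(\xi_1)\cdots\hat v(\xi_n).
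\]
Averaging \(a\) over all permutations of its variables does not change this integral. Regarding \(m\) and \(\varphi_\gamma\) as symmetric symbols on \(\Gamma_3\), we define
\begin{equation}\label{eq:energy}
E(v)=\int_\R(1+|\xi|^{2s})|\hat v(\xi)|^2\,\diff\xi-\frac13\Lambda_3(m;v).
\end{equation}
This is a real number, because \(v\) is real and \(m\) is real and even.

We need only one multilinear estimate. As \(s>\frac32\), the Cauchy--Schwarz inequality gives \(\|\jap\cdot\hat v\|_{L^1}\lesssim\|v\|_{H^s}\). Young's convolution inequality, with the first two factors in \(L^2\) and the others in \(L^1\), then yields
\begin{equation}\label{eq:Young}
\int_{\Gamma_n\cap\{|\xi_1|\geq|\xi_2|\}}\jap{\xi_2}^{2s}\jap{\xi_3}\cdots\jap{\xi_n}\prod_{j=1}^n|\hat v_j(\xi_j)|
\lesssim\prod_{j=1}^n\|v_j\|_{H^s},\qquad n=3,4.
\end{equation}

\begin{lemma}\label{lemma:equivalence}
The functional \(E\) is \(C^1\) on \(H^s(\R)\), and its derivative \(E'\) is bounded on bounded sets. There is \(\rho>0\) such that
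\[
E(v)\eqsim\|v\|_{H^s}^2\qquad\text{whenever }\|v\|_{H^s}\leq\rho.
\]
\end{lemma}

\begin{proof}
Where \(|\xi_1|\geq|\xi_2|\geq|\xi_3|\) we have \(|m|\lesssim\jap{\xi_2}^{2s}\jap{\xi_3}\) by \eqref{eq:size}. By symmetry and \eqref{eq:Young}, \(m\) defines a bounded trilinear form on \(H^s(\R)\). The quadratic term in \eqref{eq:energy} is equivalent to \(\|v\|_{H^s}^2\), and all the assertions follow.
\end{proof}

\section{The energy estimates}\label{sec:estimates}
The aim of this section is the following bound.

\begin{proposition}\label{prop:quartic}
Every solution \(u\in C([0,T];H^s(\R))\) of \eqref{eq:fKdV} satisfies
\[
|E(u(t))-E(u(0))|\lesssim\int_0^t\|u(\tau)\|_{H^s}^4\,\diff\tau,\qquad0\leq t\leq T.
\]
\end{proposition}

\subsection{Reduction to a quartic form}
Write \eqref{eq:fKdV} as \(\partial_tu=X(u)\), where
\begin{equation}\label{eq:X}
\widehat{X(v)}(\xi)=\I\xi|\xi|^\alpha\hat v(\xi)-\frac\I2\,\xi\,(\hat v*\hat v)(\xi).
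\end{equation}

\begin{lemma}\label{lemma:identity}
If \(v\in H^\infty(\R)=\bigcap_kH^k(\R)\), then
\[
E'(v)X(v)=-\frac\I{12}\Lambda_4(M;v),\qquad
M=\sum_{1\leq j<k\leq4}(\xi_j+\xi_k)\,m(\xi_j,\xi_k).
\]
\end{lemma}

\begin{proof}
All symbols are polynomially bounded, so the integrals converge absolutely. In the derivative of the quadratic part of \(E\), the linear term of \eqref{eq:X} produces an odd integrand and drops out. The nonlinear term produces
\[
\I\Lambda_3\big(\xi_3(1+|\xi_3|^{2s});v\big)=-\frac\I3\Lambda_3(\varphi_{2s};v),
\]
where we have averaged over permutations and used \(\xi_1+\xi_2+\xi_3=0\). In the derivative of \(\Lambda_3(m;v)\), the three factors contribute equally. Inserting \eqref{eq:X} in the third one and averaging again, we obtain
\begin{multline*}
3\I\Lambda_3\big(\xi_3|\xi_3|^\alpha m;v\big)+\frac{3\I}2\Lambda_4\big((\xi_1+\xi_2)m(\xi_1,\xi_2);v\big)\\
=-\I\Lambda_3(\varphi_\alpha m;v)+\frac\I4\Lambda_4(M;v).
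\end{multline*}
As \(\varphi_\alpha m=\varphi_{2s}\), the cubic terms cancel in \(E'(v)X(v)\).
\end{proof}

\subsection{The quartic symbol}
Individual terms of \(M\) carry one derivative too many. Grouped in threes, they do not.

\begin{lemma}\label{lemma:M}
At points of \(\Gamma_4\) with \(|\xi_1|>|\xi_2|>|\xi_3|>|\xi_4|>0\),
\[
|M|\lesssim\jap{\xi_2}^{2s}\jap{\xi_3}\jap{\xi_4}.
\]
\end{lemma}

\begin{proof}
Since \(M\) is odd, we may assume \(\xi_1<0\). Then \(\xi_1+\xi_j<0\) for \(j=2,3,4\), which means that any two of \(\xi_2,\xi_3,\xi_4\) have positive sum. In particular \(\xi_2>\xi_3>|\xi_4|\).

If \((p,q,r)\) is a permutation of \((\xi_2,\xi_3,\xi_4)\), then \eqref{eq:symmetries} gives
\[
(\xi_1+q)\,m(\xi_1,q)=-(p+r)\,m(p+r,q).
\]
Therefore
\begin{equation}\label{eq:three}
M=\Delta_{\xi_2}(\xi_3,\xi_4)+\Delta_{\xi_3}(\xi_2,\xi_4)+\Delta_{\xi_4}(\xi_2,\xi_3),
\end{equation}
where
\[
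\Delta_q(p,r)=p\,m(p,q)+r\,m(r,q)-(p+r)\,m(p+r,q).
\]
We claim that each term in \eqref{eq:three} satisfies
\begin{equation}\label{eq:Delta}
|\Delta_q(p,r)|\lesssim|r|\max_{z\in\{p,\,r,\,p+r\}}|m(z,q)|.
\end{equation}
Only the part \(p\,[m(p,q)-m(p+r,q)]\) needs an argument. Here \(p\) and \(p+r\) are positive, so for \(q>0\) the claim follows directly from \eqref{eq:difference}. For \(q<0\), use \eqref{eq:symmetries} to write
\[
m(p,q)-m(p+r,q)=m(p+q,-q)-m(p+q+r,-q).
\]
All arguments on the right are positive and \(p+q+r>p\), so \eqref{eq:difference} again gives \eqref{eq:Delta}.

In \eqref{eq:Delta}, both arguments of \(m\) have modulus at most \(2\xi_2\). The smaller modulus is at most \(2\xi_3\) for the first two terms of \eqref{eq:three}, and at most \(|\xi_4|\) for the third. Hence, by \eqref{eq:size},
\[
|M|\lesssim\jap{\xi_2}^{2s}\big(|\xi_4|\jap{\xi_3}+\xi_3\jap{\xi_4}\big).\qedhere
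\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quartic}]
The symbol \(M\) is symmetric, so Lemmas~\ref{lemma:identity} and~\ref{lemma:M} together with \eqref{eq:Young} show that
\begin{equation}\label{eq:smooth}
|E'(v)X(v)|\lesssim\|v\|_{H^s}^4,\qquad v\in H^\infty(\R).
\end{equation}
For smooth solutions this is the assertion.

The general case follows by Friedrichs' mollification argument, which we include for completeness. Let \(\chi(\xi)=\max\{1-|\xi|,0\}\) and \(\hat u_\delta(\xi)=\chi(\delta\xi)\hat u(\xi)\). Then \(u_\delta\in C^1([0,T];H^k(\R))\) for all \(k\), and \(\partial_tu_\delta=X(u_\delta)+R_\delta\) with
\[
\hat R_\delta(\xi)=\frac\I2\int_{p+q=\xi}\xi\,\big[\chi(\delta p)\chi(\delta q)-\chi(\delta\xi)\big]\hat u(p)\hat u(q)\,\diff q.
\]
The bracket has modulus at most \(2\delta\min\{|p|,|q|\}\) and vanishes for \(|\xi|\geq2/\delta\). Its product with \(\xi\) thus tends to zero pointwise as \(\delta\to0\), and is bounded by \(4\min\{|p|,|q|\}\). This bound gives
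\[
\jap\xi^s|\hat R_\delta(\xi)|\lesssim\big(\jap\cdot^s|\hat u|\big)*\big(\jap\cdot|\hat u|\big)(\xi),
\]
and the right-hand side has \(L^2\)-norm \(\lesssim\|u\|_{H^s}^2\). By dominated convergence in \(q\), \(\xi\) and \(t\) in turn, \(R_\delta\to0\) in \(L^1(0,T;H^s(\R))\). Now integrate
\[
\frac{\diff}{\diff t}E(u_\delta)=E'(u_\delta)X(u_\delta)+E'(u_\delta)R_\delta
\]
in time, and apply \eqref{eq:smooth} to the first term and Lemma~\ref{lemma:equivalence} to the second. At each time \(\|u_\delta\|_{H^s}\leq\|u\|_{H^s}\) and \(u_\delta\to u\) in \(H^s(\R)\), so the proposition follows on letting \(\delta\to0\).
\end{proof}

\section{Proof of the main result}\label{sec:final}
We use the classical local theory \cite{Kato,Saut,ABFS} in the following form (see also \cite[Section 1.2]{MPV}). It relies only on the skew-adjointness of the multiplier \(|D|^\alpha\partial_x\), and holds equally for the Burgers equation.

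\begin{quote}
\emph{Let \(s>\frac32\). For each \(K>0\) there is \(T_K>0\) such that every \(u_0\) with \(\|u_0\|_{H^s}\leq K\) is the initial value of a solution of \eqref{eq:fKdV} in \(C([0,T_K];H^s(\R))\). On any interval \([0,T]\), solutions in \(C([0,T];H^s(\R))\) are determined by their initial values.}
\end{quote}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose \(C\geq1\) larger than the implicit constants in Lemma~\ref{lemma:equivalence} and Proposition~\ref{prop:quartic}, and set
\[
\varepsilon_*=\frac\rho{2C},\qquad T=\frac1{16C^4\varepsilon^2}.
\]
Let \(u\in C([0,T_*);H^s(\R))\) be the maximal solution with \(u(0)=u_0\). Suppose that \(t\in[0,T]\cap[0,T_*)\) and that \(\|u\|_{H^s}\leq2C\varepsilon\) on \([0,t]\). Then
\[
\|u(t)\|_{H^s}^2\leq CE(u(t))\leq C^2\varepsilon^2+C^2T(2C\varepsilon)^4=2C^2\varepsilon^2<(2C\varepsilon)^2.
\]
By continuity, \(\|u\|_{H^s}\) stays below \(2C\varepsilon\) on \([0,T]\cap[0,T_*)\), and the local theory forces \(T_*>T\). Finally, \(X\) is continuous from \(H^s(\R)\) to \(H^{s-2}(\R)\), so \(u\in C^1([0,T];H^{s-2}(\R))\).
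\end{proof}

\end{document}
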